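\documentclass[aps,a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Big Rip singularities driven by diffusion in Unimodular Gravity:\\
general obstructions and exact solutions for non-phantom fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work asks whether energy diffusion in unimodular gravity can drive a non-phantom fluid, $p=(\gamma-1)\rho$ with $\gamma>0$, into a Big Rip while its entropy grows. A recent analysis of flat FLRW models with a power-law diffusion function $Q$ excluded this for $\Lambda>0$ and proposed an example for $\Lambda<0$. We point out that the example does not satisfy the Friedmann equation. We then extend the no-go result to every $Q$ and every $\Lambda$, with no assumption of symmetry. A Big Rip never occurs in a geodesic flow, and it cannot affect an open set of world lines of a shear-free, irrotational flow. With acceleration and shear the answer changes. For every $0<\gamma\le2$, every $\Lambda$ and every negative effective barotropic index, we construct a globally hyperbolic, plane-symmetric solution with strictly positive entropy production in which each fluid element reaches infinite volume, density and expansion rate in finite proper time. A second family realizes exactly the power-law diffusion that fails in the FLRW setting. For such fluids this behavior is impossible in General Relativity, in any spacetime.
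\end{abstract}

\maketitle

\section{Introduction}

Among the possible ends of an expanding universe, the Big Rip is the most violent: the scale factor and the energy density both diverge in a finite time \cite{Caldwell,NOT}. In General Relativity (GR) it needs phantom matter, because a conserved fluid with $\rho+p>0$ is diluted by the expansion. Unimodular gravity (UG) relaxes the conservation law \cite{EllisUG,Josset}. The fluid exchanges energy with a variable cosmological term $\Lambda+Q$, where $Q$ is the energy diffusion function (EDF) \cite{Corral}. The second law of thermodynamics, applied to the fluid, requires $Q$ to decrease \cite{CCL}, so diffusion feeds the fluid and may overcome its dilution.

Cruz, Lepe, Palma and Cruz \cite{CLPC} studied this possibility in flat FLRW universes with $Q=Q_0a^{-\beta}$. They reached two main conclusions for non-phantom fluids: there is no Big Rip if $\Lambda>0$, and there is one if $\Lambda<0$ and the initial density is suitably tuned. Later work added spatial curvature \cite{Curv} and general diffusion functions \cite{GPC}, always within FLRW geometries. Cruz and Lepe \cite{CL} noted that in the flat case $\rho+p>0$ gives $\dot H<0$, which precludes phantom expansion. This is an instance of the known relation between rips and the null energy condition \cite{CV}. It conflicts with the second conclusion of Ref.~\cite{CLPC}, and we locate the error below. Thus no valid example of a diffusion-driven Big Rip seems to be available.

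Our aim is to decide whether one exists. We first prove that the obstruction goes well beyond FLRW universes: it covers all geodesic flows, and open sets of world lines in all shear-free irrotational flows. Our main result is that it nevertheless fails in general. We construct solutions in which every world line of a non-phantom fluid ends in a Big Rip, with positive entropy production and for any sign of $\Lambda$.

The closest earlier results are those of Coley, Hervik and Lim \cite{CHL1,CHL2}. They found that observers comoving with a tilted fluid in GR can see infinite expansion in finite proper time, and the idea of using an accelerated fluid comes from their work. In their examples the density tends to zero, so the singularity is kinematic. In ours the density and the Ricci curvature diverge as well. Other future singularities compatible with the null energy condition are known, such as the sudden ones \cite{Barrow,Dabrowski}, but they occur at finite scale factor.

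The paper is organized as follows. Sect.~II gives the field equations without symmetry assumptions, and Sect.~III the thermodynamic condition. Sect.~IV treats FLRW universes, proves the no-go theorem and constructs the solutions. Sect.~V contains the final remarks. We use units $8\pi G=c=1$.

\section{Background dynamics of Unimodular Gravity}

The trace-free Einstein equations are equivalent to
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\lambda g_{\mu\nu}=T_{\mu\nu},
\qquad \lambda=\Lambda+Q,
\label{field}
\end{equation}
where $\nabla^\mu T_{\mu\nu}=\nabla_\nu Q$ and $\Lambda$ is an integration constant. We consider a perfect fluid with four-velocity $u^\mu$, density $\rho>0$ and pressure $p=(\gamma-1)\rho$, with $\gamma$ constant. Outside Sect.~IV\,A all fields are smooth. Define the total density, the total pressure and their sum,
\begin{equation}
\E=\rho+\lambda,\qquad \PP=p-\lambda,\qquad h=\E+\PP=\gamma\rho .
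\end{equation}
Then Eq.~(\ref{field}) reads
\begin{equation}
R_{\mu\nu}=h\,u_\mu u_\nu+\left(\E-\tfrac12h\right)g_{\mu\nu}.
\label{ricci}
\end{equation}
Conversely, a metric whose Ricci tensor has the form (\ref{ricci}) with $h>0$ solves the UG equations for any $\gamma>0$ and any $\Lambda$, with
\begin{equation}
\rho=h/\gamma,\qquad Q=\E-\Lambda-h/\gamma .
\label{recon}
\end{equation}
The trace-free part of $R_{\mu\nu}$ has square $\frac34h^2$, so a divergence of $\rho$ is a scalar curvature singularity.

A dot denotes the derivative with respect to the proper time $\tau$ of the fluid. The local Hubble rate $H$ and the local scale factor $\ell$ are defined by
\begin{equation}
3H=\nabla_\mu u^\mu,\qquad \dot\ell=H\ell ,
\end{equation}
so that $\ell^3$ is proportional to the volume of a fluid element. In an FLRW universe $\ell$ is the usual scale factor $a$. Let $\hat g_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, and let $\sigma$ and $\omega$ be the shear and vorticity scalars. The Bianchi identity and the Raychaudhuri equation give \cite{EMM}
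\begin{align}
&\dot\E=-3Hh,\qquad \hat g_\mu{}^{\nu}\nabla_\nu\PP=-h\,\dot u_\mu,\label{bianchi}\\
&3\ddot\ell/\ell=\E-\tfrac32h-2\sigma^2+2\omega^2+\nabla_\mu\dot u^\mu .\label{ray}
\end{align}

\section{Thermodynamic condition on the energy diffusion function}

The first of Eqs.~(\ref{bianchi}) is $\dot\rho+3\gamma H\rho=-\dot Q$. For an element of volume $V\propto\ell^3$ and temperature $T$, the Gibbs relation then gives $T\dot S=-V\dot Q$, as in the homogeneous case \cite{CCL}. The entropy of the fluid does not decrease if and only if
\begin{equation}
\frac{d}{d\tau}\left(\rho\,\ell^{3\gamma}\right)=-\ell^{3\gamma}\dot Q\ \ge0 .
\label{second}
\end{equation}
This is the condition used in Ref.~\cite{CLPC}, imposed on each world line. Other conditions result if the diffusion sector carries entropy of its own \cite{CL}. The no-go theorem of Sect.~IV\,B does not depend on this choice, since it does not use the sign of $\dot Q$.

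The effective barotropic index is $\gamma_{\rm eff}=-\dot\rho/(3H\rho)$. If $Q$ is constant, then $\rho\propto\ell^{-3\gamma}$. Therefore, in GR the density and the volume of a non-phantom fluid element cannot both diverge, whatever the geometry.

\section{Cosmological singularities}

We apply the usual classification \cite{NOT} along each fluid world line. A similar local definition of the Big Rip, based on the volume element, is used in Ref.~\cite{SBW}. As $\tau\to\tau_s<\infty$ we distinguish:
\begin{itemize}
\item \textbf{Type 0B} (Big Crunch): $\ell\to0$ and $\rho\to\infty$.
\item \textbf{Type I} (Big Rip): $\ell\to\infty$, $\rho\to\infty$ and $H\to\infty$.
\item \textbf{Type III} (Big Freeze): $\ell\to\ell_s\in(0,\infty)$ and $\rho\to\infty$.
\end{itemize}
In each case $|p|\to\infty$ unless the fluid is dust.

\subsection{Flat FLRW universes with arbitrary diffusion}

Here the field equations are
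\begin{equation}
3H^2=\rho+\lambda,\qquad
\dot H=-\frac{\gamma}{2}\rho=-\frac\gamma2\left(3H^2-\lambda\right).
\label{flrw}
\end{equation}
Take $a=1$, $H=H_0>0$ and $\rho=\rho_0>0$ at $t=t_0$. Let $Q$ be any non-increasing $C^1$ function on $[t_0,t_Q)$, with $Q\to-\infty$ if $t_Q$ is finite. Let $[t_0,t_s)$ be the maximal interval of existence, and let $\lambda_s$ be the limit of $\lambda$ at $t_s$. By Eq.~(\ref{second}), $\rho\ge\rho_0a^{-3\gamma}>0$. The following elementary analysis replaces the power-law Ansatz by a general EDF. For a specific diffusion law, the alternative between de Sitter expansion and a future singularity was studied in Ref.~\cite{Alho}.

\subsubsection{Non-phantom fluid, $\gamma>0$}

Since $H$ decreases, $a\,e^{-H_0(t-t_0)}$ is non-increasing and there is no Big Rip. The fate of the universe depends on $\lambda_s$.

\textbf{Case $\lambda_s\ge0$.} We have $3H^2>\lambda\ge0$, so $H$ stays in $(0,H_0]$ and $t_s=\infty$. Both $H$ and $\dot H$ converge, and the limit of $\dot H$ must be zero. Hence $H\to\sqrt{\lambda_s/3}$ and $\rho\to0$.

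\textbf{Case $-\infty<\lambda_s<0$.} Eventually $\dot H\le-\frac\gamma2(3H^2+c)$ for some $c>0$, so $t_s$ is finite and $H\to-\infty$. Then $d(1/H)/dt=3\gamma/2+O(H^{-2})$. This gives a Big Crunch with $a\propto(t_s-t)^{2/3\gamma}$ to leading order.

\textbf{Case $\lambda_s=-\infty$.} The same inequality gives $t_s<\infty$. Moreover $\rho\ge-\lambda\to\infty$ and $a$ has a finite limit, so the singularity is of Type 0B or III. Type III occurs for any $\Lambda$. For example, if $H=H_s+c\sqrt{t_s-t}$ with $H_s,c>0$, then $\rho=c/(\gamma\sqrt{t_s-t})$, which satisfies Eq.~(\ref{second}).

\textbf{The power-law example.} For $Q=Q_0a^{-\beta}$ with $\beta,Q_0<0$, Ref.~\cite{CLPC} tunes $\rho_0$ so that
\begin{equation}
\rho=B\,a^{-\beta},\qquad B=\frac{\beta Q_0}{3\gamma-\beta}>0 .
\label{tuned}
\end{equation}
The Friedmann equation, Eq.~(27) of that paper, then becomes
\begin{equation}
H^2=\frac\Lambda3-\frac{\gamma}{|\beta|}B\,a^{|\beta|},
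\end{equation}
which has no real solution for $\Lambda<0$. The Big Rip in Eqs.~(49)--(52) of Ref.~\cite{CLPC} comes from using $B$ in place of the negative coefficient $\gamma B/\beta$.

\subsubsection{Phantom fluid, $\gamma<0$}

Now $H$ and $\rho$ increase, and $d(3H^2)/d\ln a=3|\gamma|\rho\ge3|\gamma|\rho_0a^{3|\gamma|}$. Integrating twice,
\begin{equation}
t_s-t_0\le\int_1^\infty\frac{\sqrt3\,da}{a\sqrt{3H_0^2+\rho_0\left(a^{3|\gamma|}-1\right)}}<\infty,
\end{equation}
with equality only for constant $Q$. Thus diffusion can only shorten the lifetime found in GR. If $\rho$ were bounded, $H$ and $\lambda$ would be bounded too and the solution would continue. Hence the end is of Type I or III. If $Q$ is a $C^1$ function of $a$ on $[1,\infty)$, then $\rho(a)$ solves a linear equation and is finite at finite $a$, so the end is a Big Rip.

\subsection{General obstructions to a Big Rip}

From now on $\gamma>0$, and no symmetry is assumed in this subsection.

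\medskip
\noindent\textbf{Theorem 1.} \emph{Let $Q$ and $\Lambda$ be arbitrary.}
\begin{itemize}
\item[(i)] \emph{On a world line that ends in a Big Rip, $\E\to-\infty$ and $Q\to-\infty$.}
\item[(ii)] \emph{If the flow is geodesic, no world line ends in a Big Rip.}
\item[(iii)] \emph{If the flow is shear-free and irrotational, the set of world lines that end in a Big Rip has empty interior.}
\end{itemize}

Part (ii) covers FLRW universes of any curvature, all non-tilted homogeneous models, and inhomogeneous models of Lema\^{\i}tre--Tolman and Szekeres type.

\textbf{Proof of (i).} On such a line $H>0$ from some time $\tau_1$ on. By Eq.~(\ref{bianchi}),
\begin{equation}
\E(\tau)=\E(\tau_1)-3\int_{\ell(\tau_1)}^{\ell(\tau)}h\,d\ln\ell .
\label{Edec}
\end{equation}
This tends to $-\infty$, because $h$ and $\ell$ diverge. So does $Q=\E-\Lambda-\rho$.

\textbf{Proof of (ii).} Regard $u$ as a one-form. If $\dot u_\mu=0$, then $du$ is orthogonal to $u^\mu$ and is Lie transported by the flow. On a given line the vorticity therefore vanishes everywhere or nowhere.

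Suppose it vanishes nowhere. Eq.~(\ref{bianchi}) gives $d\PP=-\dot\PP\,u$. Near a point where $\dot\PP\ne0$ the flow would be hypersurface orthogonal, so $\dot\PP=0$ on the whole line. Then $\dot h=\dot\E=-3Hh$ and $\rho\propto\ell^{-3}$, which excludes a Big Rip.

Suppose instead that $\omega=0$ on the line and that $H>0$ for $\tau\ge\tau_1$. Eqs.~(\ref{ray}) and (\ref{Edec}) give $\ddot\ell\le k^2\ell$ with $k^2=|\E(\tau_1)|/3$. Hence $\dot\ell^2-k^2\ell^2$ is non-increasing, and $\ell$ is bounded on finite time intervals.

\textbf{Proof of (iii).} Assume that all the lines through a small spacelike ball $\mathcal B$ end in a Big Rip. Label them by $\xi\in\mathcal B$, and measure $\tau$ from $\mathcal B$. The final time $\tau_s(\xi)$ is lower semicontinuous, being the maximal existence time of a smooth flow. For rational $q>0$ let
\begin{equation*}
F_q=\{\xi:\ \tau_s(\xi)>q,\ \ H\ge0\ \text{for}\ q\le\tau<\tau_s(\xi)\}.
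\end{equation*}
Each $F_q$ is closed in the open set $\{\tau_s>q\}$, and these sets cover $\mathcal B$. By Baire's theorem one of them contains a closed ball $\mathcal B'$. Normalize $\ell=1$ at $\tau=q$. On the lines through $\mathcal B'$ we then have, for $\tau\ge q$,
\begin{equation}
\ell\ge1,\qquad \E\le C,
\end{equation}
with a single constant $C$.

Since $\sigma=0$, we have $\hat g=\ell^2\bar g$ for a fixed Riemannian metric $\bar g$ on $\mathcal B'$. Since also $\omega=0$, the Codazzi equation and Eq.~(\ref{ricci}) give $dH=-\dot H\,u$.

Let $c$ be a regular value of $H$ that exceeds its maximum on $\{q\}\times\mathcal B'$. By Sard's theorem $c$ can be arbitrarily large. Every line reaches $H=c$, and it does so with $\dot H\neq0$. The first crossing time is therefore a smooth function on $\mathcal B'$, and its graph is orthogonal to the flow. This graph has second fundamental form $c\,\hat g$ and metric $\psi^4\bar g$, where $\psi=\ell^{1/2}\ge1$. By the Gauss equation its scalar curvature is $2\E-6c^2\le-K$, where $K=6c^2-2C$. The conformal transformation law of the scalar curvature gives
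\begin{equation}
K\psi^5\le8\bar\Delta\psi-\bar R\,\psi .
\end{equation}

We now use an estimate of Keller--Osserman type \cite{Keller,Osserman}. Fix a nonzero smooth function $0\le\varphi\le1$ supported in the interior of $\mathcal B'$, and put $I=\int\psi^5\varphi^3$, with the volume element of $\bar g$. We have $|8\bar\Delta\varphi^3-\bar R\varphi^3|\le C_1\varphi$. Integration by parts and H\"older's inequality give
\begin{equation}
KI\le C_1\int\psi\varphi\le C_2\,I^{1/5},
\end{equation}
with $C_1$ and $C_2$ independent of $c$. Since $I\ge\int\varphi^3>0$, this bounds $K$ independently of $c$, a contradiction. $\square$

\subsection{Big Rip solutions with a non-phantom fluid}

By Theorem 1, an irrotational flow needs both acceleration and shear in order to rip on an open set of lines. We now show that such flows exist.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\Lambda$ be any real number, let $\beta<0$, and put}
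\begin{equation}
n=\frac{6-\beta}{6-2\beta}\in\left(\tfrac12,1\right).
\label{n}
\end{equation}
\begin{itemize}
\item[(a)] \emph{For every $0<\gamma\le2$ there is a globally hyperbolic solution of UG on $\mathbb R^4$ with $\rho>0$ and $\dot Q<0$ everywhere, and with $Q$ a function of $\rho$. Every fluid world line is complete to the past and ends in a Big Rip. With $\delta=\tau_s-\tau\to0$ and positive constants $c_1,c_2$,}
\begin{equation}
\begin{gathered}
\ell\simeq c_1\,\delta^{-(2n-1)/3},\qquad \rho\simeq c_2\,\delta^{-2(1-n)},\\
H\simeq\frac{2n-1}{3\delta},\qquad \dot H\simeq\frac{2n-1}{3\delta^2},
\end{gathered}
\label{rates}
\end{equation}
\emph{and $\gamma_{\rm eff}\to\beta/3<0$.}
\item[(b)] \emph{For every $\gamma>0$ there is a solution on a half-space of $\mathbb R^4$, with $H>0$ and $\dot Q<0$, in which every world line ends as in Eq.~(\ref{rates}) and}
\begin{equation}
Q=Q_0\,\ell^{-\beta},\qquad \rho=\frac{\beta Q_0}{3\gamma-\beta}\,\ell^{-\beta}
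\label{power}
\end{equation}
\emph{hold exactly, with a constant $Q_0<0$.}
\end{itemize}

Eq.~(\ref{power}) is the diffusion law of Ref.~\cite{CLPC}, with the same tuned density as in Eq.~(\ref{tuned}).

\subsubsection{Reduction of the field equations}

Consider the metric
\begin{equation}
ds^2=e^{2U(x)}(-dt^2+dx^2)+Y^2(dy^2+dz^2),
\label{metric}
\end{equation}
with $Y=e^{t+W(x)}$. It is plane symmetric, and it is also invariant under $t\to t+c$, $(y,z)\to e^{-c}(y,z)$. It is the counterpart, with timelike group orbits, of the locally rotationally symmetric Bianchi V metrics \cite{CE}.

The $(t,x)$ plane has Gaussian curvature $K_2=-e^{-2U}U''$, where a prime denotes $d/dx$. With $A,B\in\{t,x\}$, the warped product formulas are
\begin{align*}
R_{AB}&=K_2\,g_{AB}-2\nabla_A\nabla_BY/Y,\\
R^y{}_y=R^z{}_z&=-\nabla^A\nabla_AY/Y-\nabla^AY\nabla_AY/Y^2 .
\end{align*}
Writing $F=e^{2U}R^y{}_y$, they give
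\begin{align}
R_{tt}&=U''-2+2U'W',\nonumber\\
R_{tx}&=2(U'-W'),\nonumber\\
R_{xx}&=-U''-2\left(W''+W'^2-U'W'\right),\nonumber\\
F&=-W''-2\left(W'^2-1\right).
\end{align}
Introduce $\eta$ and $D$ by
\begin{equation}
W'=1+\eta,\qquad U'=1+\eta+D .
\label{UW}
\end{equation}
Then
\begin{align}
R_{tt}+F&=D'+2D(1+\eta),\qquad R_{tx}=2D,\nonumber\\
R_{xx}-F&=-D'-2\eta'+2\eta(2+\eta)+2D(1+\eta).
\label{comps}
\end{align}

Let the fluid move toward decreasing $x$ with speed $1/(1+\epsilon)$, where $\epsilon(x)>0$:
\begin{equation}
u=\kappa\left[(1+\epsilon)\partial_t-\partial_x\right],\qquad
\kappa=\frac{e^{-U}}{\sqrt{\epsilon(2+\epsilon)}} .
\end{equation}
Eq.~(\ref{ricci}) requires the three quantities in Eq.~(\ref{comps}) to equal $hu_t^2$, $hu_tu_x$ and $hu_x^2$. The mixed equation fixes
\begin{equation}
h=\frac{2\epsilon(2+\epsilon)}{1+\epsilon}\,De^{-2U}.
\label{h}
\end{equation}
It follows that $hu_t^2=2D(1+\epsilon)$ and $hu_x^2=2D/(1+\epsilon)$, so the other two equations become
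\begin{align}
D'&=2D(\epsilon-\eta),\label{D}\\
\eta'&=\eta(2+\eta+2D)-\frac{\epsilon^2}{1+\epsilon}D .\label{eta}
\end{align}
The total density $\E=h/2+e^{-2U}F$ and the expansion are
\begin{align}
\E&=\left[2D(\epsilon-\eta)-3\eta(2+\eta)\right]e^{-2U},\label{E}\\
3H&=\kappa\left[2\epsilon-1-3\eta-D+\frac{(1+\epsilon)\epsilon'}{\epsilon(2+\epsilon)}\right].\label{H}
\end{align}
By Eq.~(\ref{recon}), every solution of Eqs.~(\ref{D}) and (\ref{eta}) with $D>0$ and $\epsilon>0$ is a solution of UG with positive density. Along the flow, $d/d\tau=-\kappa\,d/dx$ on functions of $x$.

We shall also use the ratio $r=\eta/D$, which obeys
\begin{equation}
r'=r\left(2-2\epsilon+3rD+2D\right)-\frac{\epsilon^2}{1+\epsilon}.
\label{r}
\end{equation}

\subsubsection{Global solutions: proof of part (a)}

\textbf{Existence.} Choose $\epsilon\equiv n$ and put $\eta_*=n^2/[2(1+n)]<n$. The system becomes
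\begin{equation}
D'=2D(n-\eta),\qquad \eta'=\eta(2+\eta)+2D(\eta-\eta_*).
\end{equation}
In the strip $D>0$, $0\le\eta\le\eta_*$ we have
\begin{equation}
0<2(n-\eta_*)\le D'/D\le2n,
\label{Dbound}
\end{equation}
so a solution cannot blow up while it stays there. On the lower edge $\eta'<0$, and on the upper edge $\eta'>0$. A solution that starts in the strip therefore remains in it as $x$ decreases.

For increasing $x$, fix $D(0)=1$. Consider the values $\eta(0)\in[0,\eta_*]$ whose solutions first leave through the lower edge, and those whose solutions first leave through the upper edge. The two sets are disjoint. They are relatively open because the crossings are transversal, and they contain $0$ and $\eta_*$ respectively. They cannot cover a connected interval, so some solution satisfies $0<\eta<\eta_*$ for all real $x$. Through Eq.~(\ref{UW}) it defines a metric on $\mathbb R^4$.

\textbf{Entropy production.} Eqs.~(\ref{UW}), (\ref{h}), (\ref{D}) and (\ref{H}) give
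\begin{align}
\dot\rho/\rho&=2\kappa\,(1-n+2\eta+D),\label{rhodot}\\
3H&=\kappa\,(2n-1-3\eta-D).
\end{align}
Therefore $-\dot Q=\dot\rho+3\gamma H\rho$ equals
\begin{equation}
\kappa\rho\left[(2-\gamma)(1-n+2\eta+D)+\gamma(n-\eta)\right].
\end{equation}
This is strictly positive for $0<\gamma\le2$, because $0<\eta<n<1$. By Eq.~(\ref{rhodot}), $\rho$ is strictly monotonic in $x$. Since $Q$ depends only on $x$, it is a function of $\rho$.

\textbf{Causal structure.} On a causal curve $|dx/dt|\le1$, and the coordinate speed in the $(y,z)$ plane is at most $e^U/Y$. If $t$ is bounded on one end of the curve, all four coordinates converge and the curve can be extended. Hence the surfaces of constant $t$ are Cauchy surfaces. Each fluid line runs from $x=+\infty$ to $x=-\infty$. Since $U'\ge1$, its proper time $\int dx/\kappa$ diverges at the past end.

\textbf{The Big Rip.} By Eq.~(\ref{Dbound}), $D\to0$ exponentially as $x\to-\infty$. By Eq.~(\ref{r}), $r'>0$ whenever $r>\eta_*/(1-n)$. Thus $r$ stays bounded as $x$ decreases, and $\eta=O(D)$. Both $\eta$ and $D$ are then integrable at $-\infty$, and Eqs.~(\ref{UW}) and (\ref{D}) give
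\begin{equation}
e^{U}\simeq c_3\,e^{x},\qquad D\simeq c_4\,e^{2nx},
\label{asym}
\end{equation}
with $c_3,c_4>0$. The remaining proper time is finite:
\begin{equation}
\delta=\int_{-\infty}^x\frac{dx}{\kappa}\simeq\frac1\kappa\simeq c_3\sqrt{n(2+n)}\,e^x .
\end{equation}
Eq.~(\ref{h}) shows that $\rho$ grows as $e^{-2(1-n)x}$. The bracket in Eq.~(\ref{H}) tends exponentially to $2n-1>0$, and its derivative tends to zero. Hence $\ell^3$ grows as $e^{-(2n-1)x}$, while $3H\simeq(2n-1)\kappa$ and $3\dot H\simeq(2n-1)\kappa^2$. These are the rates (\ref{rates}). Finally,
\begin{equation}
\gamma_{\rm eff}\to-\frac{2(1-n)}{2n-1}=\frac\beta3
\label{geff}
\end{equation}
by Eq.~(\ref{n}). $\square$

For instance, $\beta=-6$ gives $n=2/3$. The fluid then moves with speed $3/5$, and near the end $\ell\propto\delta^{-1/9}$ and $\rho\propto\delta^{-2/3}$.

\subsubsection{Power-law diffusion: proof of part (b)}

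We now let $\epsilon$ vary, and impose
\begin{equation}
\E=\Lambda+3h/\beta .
\label{law}
\end{equation}
Put $s=e^{2U}/D$. By Eqs.~(\ref{h}) and (\ref{E}), this condition is
\begin{equation}
2(\epsilon-rD)-3r(2+rD)-\Lambda s-\frac6\beta\,\frac{\epsilon(2+\epsilon)}{1+\epsilon}=0 .
\label{constraint}
\end{equation}
It holds at the point
\begin{equation}
D=s=0,\qquad \epsilon=n,\qquad r=\frac{n^2}{2(1-n^2)} .
\label{fixed}
\end{equation}
Indeed, there $2n-6r=-n(2n-1)(2+n)/(1-n^2)$, which cancels the last term because $6/\beta=-(2n-1)/(1-n)$. The $\epsilon$ derivative of the left side of Eq.~(\ref{constraint}) is positive, since $\beta<0$. Near the point (\ref{fixed}) the constraint thus determines an analytic function $\epsilon(r,D,s)$.

The field equations reduce to Eq.~(\ref{r}) together with
\begin{equation}
D'=2D(\epsilon-rD),\qquad s'=2s\,(1-\epsilon+2rD+D),
\end{equation}
and the point (\ref{fixed}) is an equilibrium of this system. In the linearization, the equations for $D$ and $s$ decouple, with the positive eigenvalues $2n$ and $2(1-n)$. Whatever the third eigenvalue is, the unstable subspace projects onto the whole $(D,s)$ plane. By the unstable manifold theorem there is a solution on some half-line $x\le x_0$, with $D>0$ and $s>0$, that converges exponentially to the equilibrium as $x\to-\infty$. The function $U=\frac12\ln(sD)$ then satisfies Eq.~(\ref{UW}).

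The quantities $\epsilon-n$, $\epsilon'$, $\epsilon''$, $\eta$ and $D$ all decay exponentially. Eq.~(\ref{asym}) and the derivation of the rates (\ref{rates}) therefore apply unchanged. Decreasing $x_0$ if necessary, we have $H>0$ throughout. Inserting Eq.~(\ref{law}) into $\dot\E=-3Hh$ gives $\rho\propto\ell^{-\beta}$, and Eq.~(\ref{recon}) gives $Q=(3\gamma-\beta)\rho/\beta<0$. Normalizing $\ell=1$ at $x=x_0$ yields Eq.~(\ref{power}), and $\dot Q=-\beta HQ<0$. $\square$

This EDF is also of the barotropic form $Q=\alpha\rho$ \cite{Corral}, with $\alpha=3\gamma/\beta-1$. As $\beta$ varies, it covers the whole branch $\alpha<-1$ that the second law allows \cite{GPC}.

\subsection{An isotropic Big Rip on a single world line}

Part (iii) of Theorem 1 cannot be strengthened to exclude individual lines. We show this for every $\gamma>2/3$ with a Stephani universe \cite{Stephani} that starts as an exact closed FLRW model.

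Let $f(\zeta)$ be smooth, convex and non-increasing, equal to $\zeta^{-3}$ for small $\zeta$, and zero for $\zeta\ge1$. Put $b=-df/d\zeta\ge0$. Let $d\Omega_3^2$ be the metric of the unit three-sphere, with polar angle $\chi$, and let $w=\sin^2(\chi/2)$. On the region $0<\zeta<2$, $\zeta>fw$, with time running toward decreasing $\zeta$, take
\begin{align}
ds^2&=\ell^2\left[-\frac{(1+bw)^2}{H^2}\,d\zeta^2+d\Omega_3^2\right],\quad \ell=\frac1{\zeta-fw},\nonumber\\
H^2&=H_*^2-\frac34\zeta^2+\frac12\zeta f-\frac12\int_\zeta^1f(\tilde\zeta)\,d\tilde\zeta .
\end{align}
As $\zeta\to0$ we have $H^2\simeq1/(4\zeta^2)$, so $H^2>0$ everywhere if the constant $H_*$ is large enough. We take $H>0$.

The comoving flow is shear-free and irrotational, with Hubble rate $H(\zeta)$. The slices have constant curvature $\zeta(\zeta-f)$, and the Hessian of the lapse on them is pure trace. The Ricci tensor therefore has the form (\ref{ricci}), with $\E=3H^2+3\zeta(\zeta-f)$. This gives $d\E/d\zeta=\frac32\zeta(1+b)$, and Eq.~(\ref{bianchi}) yields
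\begin{equation}
h\,\ell^{3\gamma}=\frac12\cdot\frac{1+b}{1+bw}\cdot\frac{1}{1-fw/\zeta}\cdot\ell^{3\gamma-2}>0 .
\end{equation}
As $\zeta$ decreases, $b$ and $f/\zeta$ do not decrease and $\ell$ increases. Since $0\le w\le1$, no factor decreases, and the last one has a positive derivative. Hence $\dot Q<0$ everywhere.

For $\zeta\ge1$ the solution is a closed FLRW universe. On the line $w=0$ we have $\ell=1/\zeta$ and $d\tau=-d\zeta/(\zeta H)$, so that $\delta\simeq2\zeta$ and
\begin{equation}
\ell\simeq\frac2\delta,\qquad H\simeq\frac1\delta,\qquad \rho\simeq\frac{6}{\gamma\,\delta^2}.
\end{equation}
This is an isotropic Big Rip with the familiar phantom exponents. Every other line reaches $\ell=\infty$ at some $\zeta>0$. It does so with bounded $H$, and hence only after infinite proper time. We do not claim that this spacetime is globally hyperbolic.

\section{Final Remarks}

We have shown that diffusion can drive a non-phantom fluid into a Big Rip while its entropy increases, although not in the setting where this was first proposed. The no-go result of Ref.~\cite{CLPC}, obtained for flat FLRW universes with power-law diffusion and $\Lambda>0$, holds for every EDF, every $\Lambda$ and every geodesic flow. For open sets of world lines it also holds in every shear-free irrotational flow. With acceleration and shear, all the world lines can end in a Big Rip, with any negative effective index and even with the same power-law EDF.

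The sign of $\Lambda$ plays no role. What matters is that the total density $\rho+\Lambda+Q$ must tend to $-\infty$. The flat Friedmann equation forbids this, whereas a gradient of $p-Q$ can accelerate the fluid and sustain its expansion.

The solutions of Theorem 2 have limitations. Their Big Rip is anisotropic: a fluid element is stretched as $\delta^{-n}$ in two directions and compressed as $\delta$ in the third, while its volume diverges. The Cauchy surfaces in part (a) are incomplete at $x\to-\infty$, where the density is unbounded. We have therefore not shown that an open set of lines can rip starting from complete, regular initial data. We also make no claim of stability. The ratio $\dot\PP/\dot\E$ tends to $\beta/3-1<-1$, which suggests a gradient instability under adiabatic perturbations. Formation from complete data, stability, and the case of shear-free flows with both rotation and acceleration are left open.

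\end{document}
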